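\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\step}[2]{\overset{\mathrm{(#1)}}{#2}}

\begin{document}
\title{A short proof of the sharp mean-field bound\\ for permutation mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liang and Han bounded the $\chi^2$ divergence between a permutation mixture and its i.i.d.\ approximation by the capacity and the R\'enyi partition diameters of the underlying family. Their proof rests on the higher-order Cheeger inequality and a combinatorial packing lemma. We give a self-contained proof in which these are replaced by a dimension count and two applications of Cauchy--Schwarz. The resulting bound has constant one, has no $\log\log$ factor, and contains their dimension-dependent bound as well. We also derive their spectral lower bound from the central limit theorem, without a saddle-point analysis.
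\end{abstract}

\tableofcontents

\section{Introduction}
A mean-field approximation replaces a weakly dependent random vector by one with independent coordinates. A basic test case is the dependence created by shuffling: one draws independent observations from different distributions and reports them in a random order. Han and Niles-Weed \cite{HNW24} formalized this comparison as follows.

\begin{definition}[Permutation mixture]
Let $\calP$ be a family of probability measures on a common space, and let $P_1,\dots,P_n\in\calP$. The permutation mixture and its i.i.d.\ approximation are
\[
\bP_n=\frac1{n!}\sum_{\pi\in S_n}\bigotimes_{i=1}^nP_{\pi(i)},
\qquad
\bQ_n=\overline P^{\otimes n},\quad\text{where }\overline P=\frac1n\sum_{i=1}^nP_i .
\]
The supremum of $\chi^2(\bP_n\|\bQ_n)$ over all $n$ and all $P_1,\dots,P_n\in\calP$ is denoted by $\chi^2(\calP)$.
\end{definition}

They showed that $\chi^2(\calP)$ is finite for many families. For example, it is at most $\exp(O(\mu^3))$ for $\calP=\{\calN(\theta,1):|\theta|\le\mu\}$ with $\mu\ge1$. The main theorem of Liang and Han \cite{LH25} is a general bound that uses the geometry of $\calP$ at all scales, and in this example it gives the correct order $\exp(\Theta(\mu^2))$.

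The difficulty in that theorem is to keep each non-leading eigenvalue of a certain stochastic matrix away from $1$. Liang and Han do this through the multiway expansion of a weighted graph. That route needs a deep result of spectral graph theory and loses an iterated logarithm, whose removal they list as an open question. We show that the eigenvalues can be bounded directly, in a few lines and without this loss.

\subsection{Notation}
Logarithms are natural, $\log_+x=\log\max\{x,e\}$, $[n]=\{1,\dots,n\}$, and $S_n$ is the set of permutations of $[n]$. The permanent of a matrix is $\Perm(A)=\sum_{\pi\in S_n}\prod_iA_{i\pi(i)}$. We use the two divergences
\[
\chi^2(P\|Q)=\int\frac{(\rmd P)^2}{\rmd Q}-1,\qquad
D_{1/2}(P,Q)=-2\log\int\sqrt{\rmd P\,\rmd Q}.
\]
A subscript in $O_d$, $\Omega_d$ or $\Theta_d$ allows the hidden constants to depend on $d$.

\subsection{Main results}
\paragraph{Upper bounds}
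The bounds involve two quantities, introduced in \cite{HNW24} and \cite{LH25} respectively.

\begin{definition}[Capacity and partition diameters]
The $\chi^2$ channel capacity of $\calP$ is
\[
\sfC=\sup_\rho\ \bE_{P\sim\rho}\big[\chi^2\big(P\,\|\,\bE_{P'\sim\rho}[P']\big)\big],
\]
where $\rho$ ranges over priors on $\calP$. For $k\ge1$, the R\'enyi partition diameter is
\[
\sfD_k=\inf_{\calP=\calP_1\sqcup\dots\sqcup\calP_k}\ \max_{j\in[k]}\ \sup_{P,Q\in\calP_j}D_{1/2}(P,Q)\in[0,\infty].
\]
Empty parts are allowed, so $\sfD_k$ is non-increasing in $k$.
\end{definition}

The main theorem of Liang and Han \cite[Theorem 1.3]{LH25} states that, for a universal constant $C_0$,
\begin{equation}\label{eq:LH}
\log(1+\chi^2(\calP))\le C_0\Big(\sum_{k=1}^{\lfloor\sfC\rfloor+1}\sfD_k+(\sfC+1)\log_+\log\sfC\Big).
\end{equation}
This is vacuous when $\sfC=\infty$. We prove it in the following stronger form.

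\begin{thm}[Upper bound]\label{thm:upper}
Suppose that $\sfC<\infty$. For all $n\ge1$ and $P_1,\dots,P_n\in\calP$,
\begin{equation}\label{eq:finite}
\log(1+\chi^2(\bP_n\|\bQ_n))\le\sfC+\sum_{k=1}^{\lfloor\sfC\rfloor+1}\min\{\sfD_k,\log(n+1)\}.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
\log(1+\chi^2(\calP))\le\sfC+\sum_{k=1}^{\lfloor\sfC\rfloor+1}\sfD_k .
\end{equation}
\end{thm}

Since $\log_+\ge1$, inequality \eqref{eq:main} implies \eqref{eq:LH} with $C_0=1$. Likewise \eqref{eq:finite} implies the dimension-dependent bound \cite[Theorem 1.7]{LH25}, because its right side is non-decreasing in $n$ and $\log(n+1)\le2\log n$ for $n\ge2$. Removing the iterated logarithm also closes a gap of order $\log\log\mu$ in \cite[Corollary 1.6]{LH25}.

\begin{corollary}\label{cor:normal}
Let $\calP=\{\calN(\theta,I_d):\|\theta\|\le\mu\}$ with $d\ge3$ and $\mu\ge1$. Then $\log(1+\chi^2(\calP))=\Theta_d(\mu^d)$.
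\end{corollary}

\paragraph{Lower bounds}
As in \cite{HNW24,LH25}, both the upper and the lower bounds go through the spectrum of one matrix.

\begin{definition}[Channel overlap matrix]\label{def:A}
Given $P_1,\dots,P_n$, put $\nu=\sum_iP_i$ and $p_i=\rmd P_i/\rmd\nu$, so that $p_i\ge0$, $\sum_ip_i=1$ and $\int p_i\,\rmd\nu=1$. The channel overlap matrix has entries
\[
A_{ij}=\int p_ip_j\,\rmd\nu,\qquad i,j\in[n].
\]
\end{definition}

This is a Gram matrix with non-negative entries and unit row sums. Its eigenvalues therefore satisfy $1=\lambda_1\ge\dots\ge\lambda_n\ge0$. The companion to \eqref{eq:LH} is the following result \cite[Theorem 1.5]{LH25}. It is not needed for Theorem~\ref{thm:upper}, and we include it because it too has a short proof.

\begin{thm}[Lower bound of Liang and Han]\label{thm:lower}
For all $n\ge1$ and $P_1,\dots,P_n\in\calP$,
\[
1+\chi^2(\calP)\ \ge\ \prod_{k=2}^n\frac1{\sqrt{1-\lambda_k^2}}\ \ge\ \frac1{\sqrt n}\prod_{i=2}^n\frac1{\sqrt{1-A_{ii}^2}} .
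\]
\end{thm}

\subsection{Related work}
The spectral approach is due to Han and Niles-Weed \cite[Section 5]{HNW24}. They proved the product bound in Lemma~\ref{lem:product} below, the trace bound \eqref{eq:trace}, and the gap estimate $1-\lambda_2\ge e^{-\sfD_1}$, and they deduced that $\log(1+\chi^2(\calP))\le\sfC(1+\sfD_1)$. Our proof of Lemma~\ref{lem:product} follows their complex Gaussian method and is included to keep the argument self-contained. Their later paper \cite{HNW26} sharpens the product bound when the eigenvalues are small, which is separate from the problem of bounding the eigenvalues.

The only earlier proof of \eqref{eq:LH} that we know is that of \cite{LH25}. It takes the three estimates above from \cite{HNW24} and adds
\begin{equation}\label{eq:oldgap}
1-\lambda_{10k}\ge c\,\frac{e^{-2\sfD_k}}{\log(5k)}.
\end{equation}
To obtain \eqref{eq:oldgap}, Liang and Han bound the $5k$-way expansion of the graph with weights $A_{ij}$, using a conductance estimate and an inductive packing lemma. They then apply the higher-order Cheeger inequality of Lee, Oveis Gharan and Trevisan \cite{LOT14}. A constrained maximization over blocks of eigenvalues finishes their proof.

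Our new step is Lemma~\ref{lem:gap}, which replaces \eqref{eq:oldgap} by $1-\lambda_{k+1}\ge e^{-\sfD_k}$ and needs none of these tools. Its ingredients are familiar. Cutting a domain into $k$ pieces to bound its $(k+1)$-st eigenvalue is the classical idea of Neumann bracketing \cite[Chapter VI]{CH53}. The Cauchy--Schwarz estimate \eqref{eq:overlap} is of the kind used in \cite[Lemma 2.4]{LH25}. Bounds on the first gap by pairwise overlaps appear in \cite{HNW24}, and for a mixture sampler in \cite[Lemma A.1]{CLY26}.

Liang and Han prove Theorem~\ref{thm:lower} by applying Laplace's method to a sum over contingency tables and evaluating a Hessian determinant of order $(n-1)^2$. The factor with $k=2$ had been obtained from a linear test statistic in \cite[Lemma 6.1]{HNW24}. Our proof extends that earlier idea to all eigenvectors at once. The same product occurs in McCullagh's asymptotic formula for permanents \cite{McC14}.

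\subsection{Organization}
Section~\ref{sec:upper} contains the whole proof of Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:discussion} discusses sharpness. Corollary~\ref{cor:normal} is derived in the appendix.

\section{Elementary bounds for permutation mixtures}
Fix $P_1,\dots,P_n\in\calP$, and let $\nu$, $p_i$ and $A$ be as in Definition~\ref{def:A}. Let $u_1,\dots,u_n\in\bR^n$ be orthonormal vectors with $Au_k=\lambda_ku_k$ and $u_1=(1,\dots,1)/\sqrt n$.

\subsection{Upper bounds via Cauchy--Schwarz}\label{sec:upper}
Theorem~\ref{thm:upper} follows from two lemmas. We state them, deduce the theorem, and then prove them.

\begin{lemma}[Eigenvalue gaps]\label{lem:gap}
For $1\le k<n$, we have $1-\lambda_{k+1}\ge e^{-\sfD_k}$.
\end{lemma}

\begin{lemma}[Product bound \cite{HNW24}]\label{lem:product}
We have $1+\chi^2(\bP_n\|\bQ_n)\le\prod_{k=2}^n(1+\lambda_k+\dots+\lambda_k^n)$.
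\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\chi^2(P_i\|\overline P)=nA_{ii}-1$, the prior $\rho=\frac1n\sum_i\delta_{P_i}$ shows that
\begin{equation}\label{eq:trace}
\sum_{k=2}^n\lambda_k=\sum_{i=1}^nA_{ii}-1=\frac1n\sum_{i=1}^n\chi^2(P_i\|\overline P)\le\sfC .
\end{equation}
Put $d_k=\min\{\sfD_k,\log(n+1)\}$ for $k\ge1$, and $s_k=1+\lambda_{k+1}+\dots+\lambda_{k+1}^n$ for $1\le k<n$. Lemma~\ref{lem:gap} and $s_k\le n+1$ give $\log s_k\le d_k$. Also $s_k\le1+\lambda_{k+1}s_k$, that is, $1-1/s_k\le\lambda_{k+1}$. Hence
\[
\log s_k\le(1-1/s_k)(1+\log s_k)\le\lambda_{k+1}(1+d_k),
\]
where the first inequality is a rearrangement of $\log s_k\le s_k-1$. With $K=\lfloor\sfC\rfloor+1$, Lemma~\ref{lem:product} now yields
\begin{align*}
\log(1+\chi^2(\bP_n\|\bQ_n))
&\le(1+d_K)\sum_{k=1}^{n-1}\lambda_{k+1}+\sum_{k=1}^{n-1}\lambda_{k+1}(d_k-d_K)\\
&\step{a}{\le}(1+d_K)\,\sfC+\sum_{k=1}^{K}(d_k-d_K)
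\ \step{b}{\le}\ \sfC+\sum_{k=1}^Kd_k .
\end{align*}
Here (a) uses \eqref{eq:trace}, $0\le\lambda_{k+1}\le1$ and the fact that $d_k$ is non-increasing, and (b) uses $\sfC\le K$. This is \eqref{eq:finite}, and \eqref{eq:main} follows from $d_k\le\sfD_k$.
\end{proof}

The idea behind Lemma~\ref{lem:gap} is to compare $A$ with the overlap matrices of the cells of a partition, each cell being treated as a family on its own. Within a cell of small diameter, all overlaps are large.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We may assume that $\sfD_k<\infty$. Fix $r>\sfD_k$, and partition $[n]$ into at most $k$ non-empty cells so that $D_{1/2}(P_i,P_j)\le r$ whenever $i$ and $j$ share a cell. For a cell $S$, write $p_S=\sum_{i\in S}p_i$, and read $0/0$ as $0$. Since $\int p_S\,\rmd\nu=|S|$, Cauchy--Schwarz gives
\begin{equation}\label{eq:overlap}
\int\frac{p_ip_j}{p_S}\,\rmd\nu\ge\frac1{|S|}\Big(\int\sqrt{p_ip_j}\,\rmd\nu\Big)^2\ge\frac{e^{-r}}{|S|},\qquad i,j\in S.
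\end{equation}
The span of $u_1,\dots,u_{k+1}$ has dimension $k+1$, so it contains a unit vector $f$ with $\sum_{i\in S}f_i=0$ for every cell $S$. Then
\begin{align*}
\lambda_{k+1}\le f^\top Af=\int\Big(\sum_{i=1}^nf_ip_i\Big)^2\rmd\nu
&\step{a}{\le}\sum_S\int\frac{\big(\sum_{i\in S}f_ip_i\big)^2}{p_S}\,\rmd\nu\\
&\step{b}{=}\sum_S\Big(\sum_{i\in S}f_i^2-\frac12\sum_{i,j\in S}(f_i-f_j)^2\int\frac{p_ip_j}{p_S}\,\rmd\nu\Big)\\
&\step{c}{\le}\sum_S(1-e^{-r})\sum_{i\in S}f_i^2=1-e^{-r}.
\end{align*}
Here (a) is Cauchy--Schwarz with $\sum_Sp_S=1$, and (b) follows by expanding $(f_i-f_j)^2$ and using $\int p_i\,\rmd\nu=1$. Step (c) combines \eqref{eq:overlap} with the identity $\frac12\sum_{i,j\in S}(f_i-f_j)^2=|S|\sum_{i\in S}f_i^2$, which holds because $f$ sums to zero on $S$. Letting $r\downarrow\sfD_k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
With respect to $\nu^{\otimes n}$, the densities of $\bP_n$ and $\bQ_n$ are $\frac1{n!}\sum_\pi\prod_ip_{\pi(i)}(x_i)$ and $n^{-n}$. Therefore
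\[
1+\chi^2(\bP_n\|\bQ_n)=\frac{n^n}{(n!)^2}\sum_{\pi,\sigma\in S_n}\prod_{i=1}^nA_{\pi(i)\sigma(i)}=\frac{n^n}{n!}\Perm(A).
\]
Let $g_1,\dots,g_n$ be independent standard complex normal variables, so that $\bE[g_k^a\,\overline{g}_k^{\,b}]=a!\,\mathbf 1_{\{a=b\}}$. The vector $Z=\sum_k\sqrt{\lambda_k}\,g_ku_k$ satisfies $\bE[Z_i\overline Z_j]=A_{ij}$ and $\sum_i|Z_i|^2=\sum_k\lambda_k|g_k|^2$. Thus
\[
\frac{n^n}{n!}\Perm(A)
\step{a}{=}\frac{n^n}{n!}\,\bE\Big[\prod_{i=1}^n|Z_i|^2\Big]
\step{b}{\le}\frac1{n!}\,\bE\Big[\Big(\sum_{k=1}^n\lambda_k|g_k|^2\Big)^n\Big]
\step{c}{=}\sum_{\substack{\ell_1,\dots,\ell_n\ge0\\ \ell_1+\dots+\ell_n=n}}\ \prod_{k=1}^n\lambda_k^{\ell_k},
\]
where (a) is Wick's formula,\footnote{For linear forms $L_1,\dots,L_n,M_1,\dots,M_n$ in $g$, the formula states that $\bE[\prod_iL_i\overline M_i]=\Perm\big((\bE[L_i\overline M_j])_{i,j}\big)$. Both sides are linear in each $L_i$ and conjugate-linear in each $M_j$, so it suffices to check it when every form is a coordinate of $g$. Both sides then equal $\prod_ka_k!$ if each $g_k$ occurs the same number $a_k$ of times among the $L_i$ as among the $M_j$, and both vanish otherwise.} (b) is the AM--GM inequality, and (c) is the multinomial theorem. Since $\lambda_1=1$ and $\ell_1$ is determined by $\ell_2,\dots,\ell_n\in\{0,\dots,n\}$, the last sum is at most $\prod_{k=2}^n(1+\lambda_k+\dots+\lambda_k^n)$.
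\end{proof}

This completes the proof of Theorem~\ref{thm:upper}, and hence of \eqref{eq:LH}.

\subsection{Lower bounds via the central limit theorem}\label{sec:lower}
We repeat each $P_i$ many times and use linear statistics whose variance is smaller under the permutation mixture than under the product measure.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $J=\{k\ge2:\lambda_k>0\}$. For $k\in J$, define the bounded function $\phi_k=\lambda_k^{-1/2}\sum_iu_k(i)p_i$. From $Au_k=\lambda_ku_k$ and $u_k\perp u_1$ we get, for $k,l\in J$,
\begin{equation}\label{eq:moments}
\int\phi_k\phi_l\,\rmd\nu=\delta_{kl},\qquad
\int\phi_k\,\rmd P_i=\sqrt{\lambda_k}\,u_k(i),\qquad
\int\phi_k\,\rmd\nu=0 .
\end{equation}
Form $\bP_{mn}$ and $\bQ_{mn}$ from $m$ copies of each $P_i$, and put $T_k=m^{-1/2}\sum_{t=1}^{mn}\phi_k(X_t)$, where $X_1,\dots,X_{mn}$ are the observations. The vector $T=(T_k)_{k\in J}$ is symmetric in the observations, so it has the same law under $\bP_{mn}$ as under $(P_1\otimes\dots\otimes P_n)^{\otimes m}$.

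Under either $\bP_{mn}$ or $\bQ_{mn}$, the vector $\sqrt m\,T$ is therefore distributed as a sum of $m$ i.i.d.\ bounded vectors, one for each block of $n$ observations. By \eqref{eq:moments}, these vectors have mean zero. Their covariance is $\delta_{kl}$ in the case of $\bQ_{mn}$, and
\[
\delta_{kl}-\sqrt{\lambda_k\lambda_l}\sum_{i=1}^nu_k(i)u_l(i)=(1-\lambda_k)\delta_{kl}
\]
in the case of $\bP_{mn}$. For $a_k\ge0$, let $F=\exp(-\frac12\sum_{k\in J}a_kT_k^2)$, a bounded continuous function of $T$. Cauchy--Schwarz and the central limit theorem give
\[
1+\chi^2(\calP)\ge1+\chi^2(\bP_{mn}\|\bQ_{mn})\ge\frac{(\bE_{\bP_{mn}}[F])^2}{\bE_{\bQ_{mn}}[F^2]}
\ \xrightarrow{m\to\infty}\ \prod_{k\in J}\frac{\sqrt{1+2a_k}}{1+a_k(1-\lambda_k)} .
\]
Take $a_k=\lambda_k/(1-\lambda_k)$, or let $a_k\to\infty$ if $\lambda_k=1$. The $k$-th factor becomes $(1-\lambda_k^2)^{-1/2}$, which proves the first inequality.

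For the second we follow \cite{LH25}. The matrix $I-A^2$ is a weighted graph Laplacian, and in particular is positive semidefinite. Let $B$ be obtained from it by deleting the first row and column. The matrix-tree theorem and Hadamard's inequality give
\[
\prod_{k=2}^n(1-\lambda_k^2)=n\det B\le n\prod_{i=2}^n\big(1-(A^2)_{ii}\big)\le n\prod_{i=2}^n(1-A_{ii}^2).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}
\paragraph{Sharpness of the gap estimate}
Lemma~\ref{lem:gap} is optimal for every $k$. Take $2k$ distinct points $x_j,y_j$ and $\varepsilon\in(0,1)$. Let $\calP$ consist of $\delta_{x_j}$ and $\varepsilon\delta_{x_j}+(1-\varepsilon)\delta_{y_j}$ for $j\in[k]$, so that $e^{-\sfD_k}=\varepsilon$. Use each distribution of the first kind $m$ times and each of the second kind once. Then $A$ is block diagonal with $k$ blocks, each with non-zero eigenvalues $1$ and $m(1-\varepsilon)/(m+\varepsilon)$. Hence $\lambda_k=1$, and $1-\lambda_{k+1}\to e^{-\sfD_k}$ as $m\to\infty$.

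\paragraph{Compound decision problems}
The regret bounds in \cite[Section 3]{LH25} rely on the higher-order Cheeger inequality only through the two divergence bounds that Theorem~\ref{thm:upper} implies. They can now be proved without it.

\paragraph{Remaining gaps}
Liang and Han point out a second logarithmic gap, which comes from the harmonic sum when $\sfD_k$ decays like $1/k$. It affects the normal variance family and the normal mean family in dimension two, and Theorem~\ref{thm:upper} does not remove it. For small $\sfC$, the bounds of order $\sfC^2$ in \cite{HNW24,HNW26} remain better than both \eqref{eq:LH} and \eqref{eq:main}.

\appendix
\section{Deferred proof of Corollary~\ref{cor:normal}}
For this family $D_{1/2}(\calN(\theta,I_d),\calN(\theta',I_d))=\|\theta-\theta'\|^2/4$. Cutting $[-\mu,\mu]^d$ into $\lfloor k^{1/d}\rfloor^d\le k$ equal cubes shows that $\sfD_k\le4d\mu^2k^{-2/d}$. Let $\varphi_\theta$ be the density of $\calN(\theta,I_d)$. Every prior on the ball satisfies $\bE[\varphi_\theta(x)^2]/\bE[\varphi_\theta(x)]\le\sup_{\|\theta\|\le\mu}\varphi_\theta(x)$, so
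\[
1+\sfC\le(2\pi)^{-d/2}\int_{\bR^d}e^{-\max\{\|x\|-\mu,\,0\}^2/2}\,\rmd x=O_d(\mu^d).
\]
For $d\ge3$ we have $\sum_{k\le K}k^{-2/d}\le3K^{1-2/d}$. Thus \eqref{eq:main} gives
\[
\log(1+\chi^2(\calP))\le\sfC+12d\mu^2(1+\sfC)^{1-2/d}=O_d(\mu^d).
\]
The matching bound $\log(1+\chi^2(\calP))=\Omega_d(\mu^d)$ is due to Liang and Han \cite[Corollary 1.6]{LH25}, who obtain it by applying Theorem~\ref{thm:lower} to a well-separated grid of means. \qed

\end{document}
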